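\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{A Short Proof of the Quintic Energy Estimate for Wave Equations of Kirchhoff Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Martinez's quintic energy estimate for quasilinear wave equations of
Kirchhoff type, for every $C^2$ nonlinearity and the full range of Sobolev exponents. We cut the
solution at one frequency, divide the energy above the cutoff by the wave speed that the
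frequencies below it generate, and add one explicit correction. The time derivative of the result
is given by an exact formula with two terms, and the modified energies are its integrals over the
position of the cutoff. This replaces the series of corrections and the case analysis over three
frequencies in the original proof. We also recover the enhanced lifespan and the existence of
$H^{5/4}\times H^{1/4}$ solutions, the latter without assuming compact support.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{eq:kirchhoff}
\begin{cases}
u''=\big(1+N(\norm{\nabla u}_{L^2}^2)\big)\Delta u \qquad\text{in }\R_t\times\R^n_x,\\
(u(0),u'(0))=(u_0,u_1)\in H^{s_0+1}\times H^{s_0},
\end{cases}
\end{equation}
where $N\in C^2([0,\infty))$ and $N(0)=0$. We write $U=(u,u')$ and
$$\norm{U}_s^2=\norm{u}_{\dot H^{1+s}}^2+\norm{u'}_{\dot H^s}^2 .$$
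Frequencies will enter only through their length. Hence, by the spectral theorem, the argument
also applies when $-\Delta$ is replaced by a nonnegative self-adjoint operator on a Hilbert space.

The standard energy estimate for \eqref{eq:kirchhoff} allows $\norm{U}_s^2$ to grow at the relative
rate $\norm{U}_{1/2}^2$. Martinez \cite{Martinez} showed that, when $\norm{U}_0$ is small, a
modified energy grows only at the relative rate $\norm{U}_{1/4}^4$. This gains a quarter of a
derivative and two powers of the solution. Our aim is to obtain his theorem from one elementary
identity.

\subsection{Related Work}

Local well-posedness of \eqref{eq:kirchhoff} in $H^{3/2}\times H^{1/2}$ is proved by Arosio and
Panizzi \cite{AP}. Baldi and Haus \cite{BH} obtained a lifespan of order $\epsilon^{-4}$ for data of
size $\epsilon$ on the torus, with $N(r)=r$, by a normal form transformation.

The proof in \cite{Martinez} uses the modified energy method of Hunter, Ifrim, Tataru and Wong
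\cite{HITW}. It begins with a correction involving two frequencies. The resulting errors are split
according to the order of three frequencies, and are removed by three further integrals together
with a weight that solves an integral equation. This is done first for linear $N$, and general $N$
requires one more correction. We keep two ideas from that proof: coefficients should depend only on
low frequencies, and the quartic correction should have $\abs\eta^2-\abs\xi^2$ as its denominator.

Our other ingredients also have precedents. The unmodified energy above a cutoff, called $H$ below,
is used by Ghisi and Gobbino \cite[(3.14)]{GG} for data with spectral gaps. Boiti and Manfrin
\cite{BM} found an identity at the level of $H^2\times H^1$ whose coefficients are $(1+N)^{-1/2}$ and
its first two derivatives, and deduced an $\epsilon^{-4}$ lifespan in that space for general $N$.
Proposition \ref{prop:identity} is a frequency localized analogue of their identity. For Pohozaev's
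special nonlinearity, where $(1+N)^{-1/2}$ is affine, there are exact conservation laws on the energy
space, due to Campos, Killip and Vi\c{s}an \cite{CKV} and to Bambusi, Haus, Marrocco and Procesi
\cite{BHMP}. We compare these with our energy in Section \ref{sec:remarks}. Finally, building Sobolev
energies by integrating a one parameter family is familiar from integrable equations \cite{KVZ,KT}.

The contribution here is to combine these ingredients at a single sharp cutoff, where the
computation closes for any $N$. No result from these papers is used in the proof of Theorem
\ref{thm:main}.

\subsection{Results and Heuristics}

The following is \cite[Theorem 1]{Martinez}, with the dependence on $s$ and $s_0$ made explicit.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on $N$, and functionals $E^s$ of the pair $(u,u')$ with
the following property. Let $s_0\ge1/4$, and let $u\in C^0([0,T],H^{s_0+1})\cap C^1([0,T],H^{s_0})$
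solve \eqref{eq:kirchhoff}. Let $t\in[0,T]$ be any time at which
$$\norm{U(t)}_0\le\delta:=c\,(1+s_0)^{-1/2}.$$
Then, for all $0\le s\le s_0$, the energy $E^s$ is continuously differentiable near $t$, and
\begin{gather}
\tfrac14\norm{U(t)}_s^2\le E^s(t)\le 3\norm{U(t)}_s^2,\label{eq:comparable}\\
\abs{\partial_tE^s(t)}\le C(1+s)\,E^s(t)\,\big(E^{1/4}(t)\big)^2.\label{eq:quintic}
\end{gather}
\end{theorem}

We work directly with the given solution and do not approximate it by smooth ones. This matters
when $s_0<1/2$, where uniqueness is not known. The two applications in \cite[Theorems 2 and
3]{Martinez} follow in a slightly stronger form: the data need not have compact support, and the
smallness condition does not depend on $\epsilon$.

\begin{theorem}\label{thm:lifespan}
Let $s_0\ge1/4$ and $\epsilon>0$, and let $U_0=(u_0,u_1)\in H^{s_0+1}\times H^{s_0}$ satisfy
$\norm{U_0}_0\le\delta/2$ and $\norm{U_0}_{1/4}\le\epsilon$. Then \eqref{eq:kirchhoff} has a solution
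$u\in C^0([0,T],H^{s_0+1})\cap C^1([0,T],H^{s_0})$ with $T\sim_{N,s_0}\epsilon^{-4}$, and on $[0,T]$
$$\norm{U(t)}_0\le\delta,\qquad \norm{U(t)}_s\le5\norm{U_0}_s\quad(0\le s\le s_0).$$
If $s_0\ge1/2$, the solution is unique.
\end{theorem}

Here is the idea behind the construction. Cut $u$ at a frequency $\kappa$, and let $L$ be the part
of $\norm{\nabla u}_{L^2}^2$ below the cutoff. A mode above the cutoff behaves like a harmonic
oscillator whose frequency is proportional to the slowly varying quantity $\sqrt{1+N(L)}$. For such
an oscillator, energy divided by frequency is the classical adiabatic invariant. We therefore divide
the energy above the cutoff by $\sqrt{1+N(L)}$.

The main term in the derivative of this quotient is $L'$ times the difference between the kinetic
and potential energies above the cutoff. This product has an explicit primitive, which will be our
only correction. The primitive contains the small divisor $\abs\eta-\abs\xi$, where
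$\abs\xi\le\kappa<\abs\eta$. However, a given pair of frequencies is separated by the cutoff only
for $\kappa$ in an interval of length $\abs\eta-\abs\xi$. So the divisor disappears when we integrate
in $\kappa$.

\subsection{Outline}

Section \ref{sec:cutoff} proves the identity for one cutoff. Section \ref{sec:sum} integrates it and
proves Theorem \ref{thm:main}; a routine differentiation under the integral sign is left to Section
\ref{sec:appendix}. Section \ref{sec:implications} proves Theorem \ref{thm:lifespan}, and Section
\ref{sec:remarks} relates our energy to earlier ones.

\subsection{Notation}

Fix $r_0>0$ such that $\abs N\le1/2$ on $[0,r_0]$, and put
$$m=1+N,\qquad a=m^{-1/2}.$$
Both are $C^2$ on $[0,r_0]$. Since $a^2m=1$, we have
\begin{equation}\label{eq:a}
2a'm+am'=0 .
\end{equation}
A prime on $N$, $m$ or $a$ is the derivative of that function of one variable. Every other prime is
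a time derivative. Implicit constants depend only on $N$ unless indicated. The energies are defined
where $\norm U_0^2\le r_0$; Theorem \ref{thm:main} asserts nothing elsewhere.

\section{The Case of a Single Cutoff}\label{sec:cutoff}

In this section and the next, $u$ is a solution as in Theorem \ref{thm:main}, restricted to a compact
time interval $I$ on which $\norm{U}_0^2\le r_0$. The coefficient
$q(t)=m(\norm{\nabla u(t)}_{L^2}^2)$ is continuous. On each ball in frequency space,
\eqref{eq:kirchhoff} is a linear ordinary differential equation in $L^2$ with bounded coefficients.
We may therefore take $\hat u(\cdot,\xi)$ to be, for each $\xi$, a $C^2$ solution of
$\hat u''+q\abs\xi^2\hat u=0$. Introduce the densities
$$p=\abs\xi^2\abs{\hat u}^2,\qquad k=\abs{\hat u'}^2,\qquad e=p+k,$$
so that $\norm U_s^2=\int\abs\xi^{2s}e\,d\xi$ and $p'=2\abs\xi^2\operatorname{Re}(\hat u\,\overline{\hat u'})$.
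The equation and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:densities}
k'=-qp',\qquad p''=2\abs\xi^2(k-qp),\qquad \abs{p'}\le\abs\xi\,e .
\end{equation}

\subsection{The Unmodified Energy}

\begin{definition}
For a cutoff $\kappa>0$, which we usually omit from the notation, let
$$L=\int_{\abs\xi\le\kappa}p\,d\xi,\qquad P=\int_{\abs\xi>\kappa}p\,d\xi,\qquad
K=\int_{\abs\xi>\kappa}k\,d\xi .$$
The total energy and the energy above the cutoff are
$$E^0=\norm{u'}_{L^2}^2+\int_0^{\norm{\nabla u}_{L^2}^2}m(r)\,dr,\qquad H=K+\int_L^{L+P}m(r)\,dr .$$
\end{definition}

Note that $q=m(L+P)$, that $P$ and $K$ are continuous in time, and that $L$ is $C^1$. By
\eqref{eq:densities},
\begin{equation}\label{eq:quarter}
\abs{L'}\le\kappa^{1/2}\norm U_{1/4}^2,\qquad
P\le\kappa^{-1/2}\int_{\abs\xi>\kappa}\abs\xi^{1/2}e\,d\xi\le\kappa^{-1/2}\norm U_{1/4}^2 .
\end{equation}
The powers of $\kappa$ cancel in the product $L'P$, which explains the exponent $1/4$.

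\begin{lemma}\label{lem:H}
The energy $E^0$ is constant on $I$, and $H'=(q-m(L))L'$.
\end{lemma}

\begin{proof}
The difference $E^0-H=\int_{\abs\xi\le\kappa}k\,d\xi+\int_0^Lm(r)\,dr$ involves only bounded
frequencies. So it is $C^1$, and \eqref{eq:densities} gives
$$(E^0-H)'=(m(L)-q)L'.$$
The right side is $O(P\abs{L'})$. By \eqref{eq:quarter} it is bounded uniformly in $t$ and $\kappa$,
and for each $t$ it tends to $0$ as $\kappa\to\infty$. Also $H\to0$ for each $t$. Integrating in time
and letting $\kappa\to\infty$ shows that $E^0$ is constant. The display is then the formula for $H'$.
\end{proof}

\subsection{Derivation of the Correction}

We next construct a primitive of $L'(qP-K)$. Subscripts on $p$, $k$ and $e$ indicate the frequency.

\begin{definition}
For $\abs\xi<\abs\eta$ let
$$g(\xi,\eta)=\frac{\abs\xi^2(p_\xi k_\eta+k_\xi p_\eta)-\frac12p_\xi'p_\eta'}{\abs\eta^2-\abs\xi^2}.$$
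The correction and its majorant are
$$G=\iint_{\abs\xi\le\kappa<\abs\eta}g\,d\xi\,d\eta,\qquad
\Gamma=\iint_{\abs\xi\le\kappa<\abs\eta}\frac{\abs\xi}{\abs\eta-\abs\xi}\,e_\xi e_\eta\,d\xi\,d\eta .$$
\end{definition}

\begin{lemma}\label{lem:G}
Suppose that $\Gamma$ is finite at some $t_0\in I$. Then the integral $G$ converges absolutely at
every time in $I$, and
$$\abs G\le\Gamma,\qquad G'=L'(qP-K).$$
\end{lemma}

\begin{proof}
By \eqref{eq:densities}, the numerator of $g$ is at most $\abs\xi(\abs\xi+\abs\eta)e_\xi e_\eta$ in
absolute value. So $\abs g$ is bounded by the integrand of $\Gamma$. With $d=k-qp$,
\eqref{eq:densities} also gives
$$(p_\xi k_\eta+k_\xi p_\eta)'=p_\xi'd_\eta+d_\xi p_\eta',\qquad
\big(\tfrac12p_\xi'p_\eta'\big)'=\abs\eta^2p_\xi'd_\eta+\abs\xi^2d_\xi p_\eta' .$$
The terms containing $d_\xi$ cancel in $g'$, and we are left with
$$g'=-p_\xi'd_\eta=p_\xi'(qp_\eta-k_\eta).$$
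For $\abs\xi\le\kappa$ this is at most $2\kappa e_\xi e_\eta$ in absolute value, which is integrable in
$(t,\xi,\eta)$. Since $g$ is integrable at time $t_0$, Fubini's theorem shows that it is integrable at
every $t\in I$, with $G(t)=G(t_0)+\int_{t_0}^tL'(qP-K)\,d\tau$. The last integrand is continuous.
\end{proof}

\subsection{Analysis of the Correction}

\begin{definition}
The modified energy above the cutoff $\kappa$ is
$$\boxed{\ \cE_\kappa=a(L)\,H+a'(L)\,G.\ }$$
\end{definition}

\begin{proposition}\label{prop:identity}
Suppose that $\Gamma$ is finite at some time in $I$. Then $\cE_\kappa\in C^1(I)$, and
\begin{equation}\label{eq:identity}
\cE_\kappa'=L'\big(a''(L)\,G+R\big),\qquad\text{where }\abs R\lesssim P^2 .
\end{equation}
Consequently
\begin{equation}\label{eq:onecut}
\abs{\cE_\kappa'}\lesssim\norm U_{1/4}^2\,\kappa^{1/2}\Gamma+\norm U_{1/4}^4\,(P+K).
\end{equation}
\end{proposition}

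\begin{proof}
By Lemmas \ref{lem:H} and \ref{lem:G},
$$\cE_\kappa'=L'\Big(a'(L)H+a(L)\big(q-m(L)\big)+a''(L)G+a'(L)(qP-K)\Big).$$
The kinetic energy $K$ cancels between the first and last terms. Thus the identity in
\eqref{eq:identity} holds with
\begin{equation}\label{eq:R}
R=a'(L)\Big(\int_L^{L+P}m(r)\,dr+m(L+P)P\Big)+a(L)\big(m(L+P)-m(L)\big).
\end{equation}
Since $m$ is $C^2$ on $[0,r_0]$, Taylor expansion in $P$ gives
$$R=\big(2a'(L)m(L)+a(L)m'(L)\big)P+O(P^2),$$
and the linear term vanishes by \eqref{eq:a}. Finally, \eqref{eq:quarter} gives
$\abs{L'G}\le\norm U_{1/4}^2\kappa^{1/2}\Gamma$ and $\abs{L'}P^2\le\norm U_{1/4}^4P$, which proves
\eqref{eq:onecut}.
\end{proof}

\section{Integration over the Cutoff}\label{sec:sum}

The energy $E^0$ has already been defined. For $0<s\le s_0$ put $w(\kappa)=\kappa^{2s}$ and
$\beta=1+2s$. If $0\le\lambda<\mu$, Bernoulli's inequality gives
$w(\lambda)/w(\mu)\ge(\lambda/\mu)^\beta\ge1-\beta(1-\lambda/\mu)$, that is,
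\begin{equation}\label{eq:weight}
w(\mu)-w(\lambda)\le\beta\,\frac{\mu-\lambda}{\mu}\,w(\mu).
\end{equation}

\begin{definition}\label{def:energy}
The modified energy at regularity $s>0$ is
$$E^s=\int_0^\infty\cE_\kappa\,dw(\kappa)=2s\int_0^\infty\cE_\kappa\,\kappa^{2s-1}\,d\kappa .$$
\end{definition}

\subsection{Smallness of the Correction}

\begin{lemma}\label{lem:integrals}
For $\theta\in\{0,1/2\}$ we have
$$\int_0^\infty(P+K)\,dw=\norm U_s^2,\qquad
\int_0^\infty\kappa^\theta\,\Gamma\,dw\le\beta\,\norm U_{\theta/2}^2\norm U_s^2 .$$
\end{lemma}

\begin{proof}
In both cases we integrate in $\kappa$ first, by Tonelli's theorem. The first integral becomes
$\int w(\abs\xi)\,e\,d\xi$. In the second, a pair of frequencies with $\abs\xi=\lambda<\mu=\abs\eta$
contributes only when $\lambda\le\kappa<\mu$. By \eqref{eq:weight}, the coefficient of $e_\xi e_\eta$ is
$$\frac{\lambda}{\mu-\lambda}\int_\lambda^\mu\kappa^\theta\,dw(\kappa)
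\le\beta\,\lambda\mu^{\theta-1}w(\mu)\le\beta\,\lambda^\theta w(\mu).$$
Now integrate in $\xi$ and $\eta$.
\end{proof}

In particular, at any fixed time $\Gamma$ is finite for $dw$-almost every $\kappa$. So the integral
defining $E^s$ converges absolutely, and Proposition \ref{prop:identity} applies for $dw$-almost every
$\kappa$. The next lemma is an application of dominated convergence, written out in Section
\ref{sec:appendix}.

\begin{lemma}\label{lem:differentiate}
We have $E^s\in C^1(I)$ and $\partial_tE^s=\int_0^\infty\cE_\kappa'\,dw$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Choose $c>0$ with $c^2<r_0$ and $2c^2\max_{[0,r_0]}\abs{a'}\le\frac1{12}$. Since $\delta^2<r_0$, the time
$t$ has a neighborhood $I$ in $[0,T]$ on which $\norm U_0^2\le r_0$. For $s=0$ the theorem follows from
$\frac12\le m\le\frac32$ and Lemma \ref{lem:H}.

Let $s>0$. The same bounds on $m$ give
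$$\tfrac13(P+K)\le a(L)H\le\tfrac52(P+K).$$
Since $\beta\delta^2\le2c^2$, Lemma \ref{lem:integrals} with $\theta=0$ gives, at time $t$,
$$\int_0^\infty\abs{a'(L)G}\,dw\le\beta\delta^2\max_{[0,r_0]}\abs{a'}\,\norm U_s^2\le\tfrac1{12}\norm U_s^2 .$$
Together with $\int_0^\infty(P+K)\,dw=\norm U_s^2$, this proves \eqref{eq:comparable}.

Next we integrate \eqref{eq:onecut} against $dw$. By Lemma \ref{lem:differentiate}, and Lemma
\ref{lem:integrals} with $\theta=1/2$,
$$\abs{\partial_tE^s}\lesssim(1+s)\norm U_{1/4}^4\norm U_s^2 .$$
Applying \eqref{eq:comparable} with the exponents $s$ and $1/4$ yields \eqref{eq:quintic}.
\end{proof}

\begin{remark}\label{rem:weights}
We used only that $w$ is continuous and nondecreasing, that $w(0)=0$ and $w(\kappa)\le1+\kappa^{2s_0}$, and
that \eqref{eq:weight} holds with some $\beta\le1+2s_0$. For any such $w$, the energy
$\int_0^\infty\cE_\kappa\,dw$ satisfies \eqref{eq:comparable} and \eqref{eq:quintic}, with
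$\int w(\abs\xi)\,e\,d\xi$ in place of $\norm U_s^2$ and the constant $C(1+s_0)$.
\end{remark}

\section{Implications for Well-Posedness}\label{sec:implications}

We construct solutions by truncating the data in frequency and controlling the tails uniformly, as is
done in \cite{CKV} for Pohozaev's equation. For uniqueness we quote the following from \cite{AP}: if $m$
is locally Lipschitz and bounded below by a positive constant, then two solutions in
$C^0_tH^{3/2}\cap C^1_tH^{1/2}$ with the same data coincide.

\begin{proof}[Proof of Theorem \ref{thm:lifespan}]
Restrict the data to frequencies $\abs\xi\le j$. On functions with this frequency support,
\eqref{eq:kirchhoff} is an ordinary differential equation with locally Lipschitz right side. Call its
solution $U^j=(u^j,\partial_tu^j)$. As long as $\norm{U^j}_0\le\delta$, conservation of $E^0$ gives
\begin{equation}\label{eq:small}
\norm{U^j(t)}_0^2\le3\norm{U_0}_0^2\le\tfrac34\delta^2 .
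\end{equation}
By continuity \eqref{eq:small} persists. Hence $\norm{u^j}_{L^2}$ grows at most linearly, and $U^j$ is
global.

Theorem \ref{thm:main} gives $\partial_tE^{1/4}\lesssim(E^{1/4})^3$ and $E^{1/4}(0)\le3\epsilon^2$. So
$E^{1/4}\le6\epsilon^2$ up to a time comparable to $\epsilon^{-4}$. By Gronwall's inequality there is
$T\sim_{N,s_0}\epsilon^{-4}$ such that all the energies in Theorem \ref{thm:main} and Remark
\ref{rem:weights} at most double on $[0,T]$. Therefore $\norm{U^j(t)}_s^2\le24\norm{U_0}_s^2$ for
$0\le s\le s_0$. The weight $w_\rho(\kappa)=\kappa^{2s_0}\min(1,\kappa/\rho)$ satisfies \eqref{eq:weight}
with $\beta=1+2s_0$. Writing $e^j$ and $e_0$ for the densities of $U^j$ and $U_0$, we also obtain
\begin{equation}\label{eq:tails}
\sup_j\sup_{0\le t\le T}\int_{\abs\xi>\rho}\abs\xi^{2s_0}e^j\,d\xi
\le24\int w_\rho(\abs\xi)\,e_0\,d\xi\longrightarrow0\qquad\text{as }\rho\to\infty .
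\end{equation}

Let $M_j=\norm{\nabla u^j}_{L^2}^2$. Splitting $M_j=L+P$ at $\kappa=\abs{t-\tau}^{-1}$ and using
\eqref{eq:quarter}, we find $\abs{M_j(t)-M_j(\tau)}\lesssim\epsilon^2\abs{t-\tau}^{1/2}$. By the
Arzel\`a--Ascoli theorem, the coefficients $m(M_j)$ converge uniformly along a subsequence. On a ball
$\abs\xi\le\rho$, the functions $\hat u^j$ with $j\ge\rho$ solve linear ordinary differential equations
with these coefficients and the same data. So along the subsequence they converge in
$C^1_tL^2(\abs\xi\le\rho)$. With \eqref{eq:tails}, this shows that $U^j$ converges in
$C^0([0,T],H^{s_0+1}\times H^{s_0})$. The limit solves \eqref{eq:kirchhoff} and satisfies the stated bounds.

Finally, the argument for \eqref{eq:small} applies to every solution in the stated class with data $U_0$.
We may thus replace $m$ by the constant $m(r_0)$ on $[r_0,\infty)$, and the quoted result gives uniqueness
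when $s_0\ge1/2$.
\end{proof}

\section{Remarks on the Modified Energy}\label{sec:remarks}

The quartic correction in \cite[Section 3]{Martinez} carries the weight $N'(L)(1+N(L))^{-3/2}$, evaluated
with the cutoff at the lower of the two frequencies. The second factor is found there by summing a series
of corrections. This weight equals $-2a'(L)$, so it is the derivative of the adiabatic factor. Multiplying
$H$ by that factor from the outset is what makes the series unnecessary.

For Pohozaev's nonlinearity $m(r)=(1+r)^{-2}$ we have $a(r)=1+r$. Then $a''=0$, and \eqref{eq:R} gives
$R=0$, so $\cE_\kappa$ is exactly conserved. When $\hat u$ is real,
$$g+p_\xi k_\eta=\frac{\abs\xi^2\abs\eta^2}{\abs\eta^2-\abs\xi^2}
\big(\hat u(\xi)\hat u'(\eta)-\hat u'(\xi)\hat u(\eta)\big)^2 .$$
Squared Wronskians with this coefficient also appear in the constants of motion $\mathcal I^{(1)}_\nu$ of
\cite{BHMP}. For this nonlinearity on the torus, $\cE_\kappa$ corresponds to the sum of those constants
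over the eigenvalues $\nu>\kappa^2$.

Like \cite{Martinez}, we have estimated single solutions and not differences of solutions. The argument
does not address uniqueness for $s_0<1/2$.

\section{Appendix}\label{sec:appendix}

\subsection{Proof of Lemma \ref{lem:differentiate}}

\begin{proof}
For $dw$-almost every $\kappa$ we have $\cE_\kappa\in C^1(I)$. By \eqref{eq:onecut} and Lemma
\ref{lem:integrals}, the integral $\int_0^\infty\abs{\cE_\kappa'(t)}\,dw$ is bounded for $t\in I$. Fubini's
theorem then shows that $E^s$ is a primitive of $D(t)=\int_0^\infty\cE_\kappa'(t)\,dw$. It remains to show
that $D$ is continuous.

The map $t\mapsto e(t)$ is continuous into $X=L^1\big((1+\abs\xi^{2s_0})\,d\xi\big)$. So any sequence
$t_j\to t$ has a subsequence along which
$$e(t_j)\le e_*:=e(t)+\sum_i\abs{e(t_i)-e(t)}\in X .$$
The right side of \eqref{eq:onecut} is increasing in $e$. Evaluated at $e_*$, it therefore dominates every
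$\abs{\cE_\kappa'(t_j)}$. It is $dw$-integrable by Lemma \ref{lem:integrals}, whose proof applies to any
nonnegative element of $X$. Dominated convergence gives $D(t_j)\to D(t)$ along the subsequence. Since the
original sequence was arbitrary, $D$ is continuous.
\end{proof}

\end{document}
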